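\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title[Slopes of graded modules and tight closure]
{Slopes of graded modules and applications to tight closure
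on general hypersurfaces of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define slopes and a Harder--Narasimhan filtration for graded modules of
finite length over a polynomial ring $P$. For every homogeneous $P_+$-primary
ideal $I$, the filtration of $P/I$ determines the tight closure of $I$ on a
general hypersurface of large degree, in all degrees which are not themselves
slopes. This holds in every dimension and every positive characteristic.
If $P/I$ is semistable, we get a vanishing type theorem without any
assumption on Frobenius pull-backs.
\end{abstract}

\maketitle

\section*{Introduction}

Let $I=(f_1,\ldots,f_n)$ be a homogeneous $R_+$-primary ideal in a normal
standard-graded algebra $R$. For $\dim R=2$, Brenner bounded the tight closure
$I^*$ from both sides by the slopes of the syzygy bundle on
$\operatorname{Proj}R$ \cite[Theorems 6.4 and 7.3]{slopes}. If this bundle is
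strongly semistable and the characteristic is $0$ or large, he obtained the
vanishing theorem $I^*=I+R_{\geq k}$ with $k=\lceil\sum\deg f_i/(n-1)\rceil$
\cite[Theorems 8.1 and 8.4]{slopes}. In \cite[Remark 8.5]{slopes} he raised the
question of higher dimensions. In this paper we prove inclusion, exclusion and
vanishing theorems in every dimension. The ideal is arbitrary, and the ring is
that of a general hypersurface of large degree.

In dimension two the theory was completed in \cite{plus} by a criterion in terms
of the strong Harder--Narasimhan filtration. The answer can vary with the
characteristic \cite{katzman}, and on generic curves it is governed by
restriction theorems \cite{looking,langer}. In higher dimension there are
two-sided bounds for parameter ideals and ideals of finite projective dimension
\cite{hunekesmith,hara}. There are also inclusion bounds under a strong
semistability hypothesis \cite{linear}, and for generic forms in any
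standard-graded ring \cite{generic}. These results do not describe the tight
closure of an arbitrary ideal in dimension at least three.

Our slopes are attached to the module $P/I$, where $P=K[x_0,\ldots,x_d]$.
They are real algebraic numbers, determined by the finitely many Hilbert
functions of its graded submodules. We define them in section \ref{secslope} and
study their behavior under the maps $x_i\mapsto x_i^r$ in section
\ref{secpower}. In section \ref{sechn} we obtain a canonical chain of ideals
$I=I_0\subset I_1\subset\ldots\subset I_s=P$ whose factors are semistable of
slopes $\mu_1<\ldots<\mu_s$.

Section \ref{secgeneral} gives criteria for multiplication by a general form to
be surjective. In section \ref{secthreshold} we deduce that the maximal slope is
the limit of the $F$-thresholds on general hypersurfaces of growing degree
(Theorem \ref{threshold}). This takes the place of a restriction theorem for
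strong semistability.

Sections \ref{secinclusion}--\ref{secvanishing} contain the applications to
tight closure. Let $K$ be algebraically closed of characteristic $p>0$, and let
$R=P/(F)$ with $F$ general of degree $\delta\geq\delta_0$. Our main result
(Theorem \ref{main}) is
$$
IR+\sum_i(I_i)_{>\mu_i}R\ \subseteq\ (IR)^{\Fr}\ \subseteq\ (IR)^*
\ \subseteq\ IR+\sum_i(I_i)_{\geq\mu_i}R\,,
$$
where $\Fr$ denotes Frobenius closure. Here ``general'' refers to a Zariski open
set. The bound $\delta_0$ depends only on $d$ and the Hilbert function of $P/I$,
and not on $p$. If no slope is an integer, then all four ideals coincide. In
particular $(IR)^*=IR+R_{\geq\mu}$ if $P/I$ is semistable of non-integral slope
$\mu$ (Corollary \ref{vanishing}).

In section \ref{secexamples} we prove semistability for $n$ general forms of
degree $N$, where $n$ is large and $N$ is divisible by an explicit number. The
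bound in the vanishing theorem is then $N/(1-n^{-1/(d-1)})$, with $d=\dim R$
(Theorem \ref{generalforms}). For $d=2$ this is Brenner's bound. For $d\geq3$ it
replaces the number $(d-1)nN/(n-1)$ proposed in \cite[Remark 8.5]{slopes}.

We do not decide what happens in degree $\mu_i$ when $\mu_i$ is an integer, and
we do not treat characteristic zero. Unlike the two-dimensional results of
\cite{slopes}, our theorem needs a general ring: it fails for some smooth
hypersurfaces of every large degree (Example \ref{ten}).

\section{Slopes of graded modules}
\label{secslope}

Let $K$ be an algebraically closed field, of any characteristic until section
\ref{secthreshold}. Let $P=K[x_0,\ldots,x_d]$ with $d\geq2$, and put $\fom=P_+$
and $V=P_1$. A \emph{module} is a $\ZZ$-graded $P$-module of finite length, and
submodules and quotients are graded. We write $h_M(j)=\dim_KM_j$. The dual
module $M^\vee$ has the components $(M^\vee)_j=(M_{-j})^\vee$.

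We use the cardinal $B$-spline
$$
B(t)=\frac1{d!}\sum_{i=0}^{d+1}(-1)^i\binom{d+1}{i}(t-i)_+^d\,,
\qquad t_+=\max(t,0)\,,
$$
and the following standard facts about it (see \cite{deboor}). It is
continuously differentiable, it is positive on $(0,d+1)$ and zero elsewhere, and
$B(t)=B(d+1-t)$. Its derivative is positive on $(0,\frac{d+1}2)$. We have
$\sum_{j\in\ZZ}B(t-j)=1$. Between two consecutive integers, the $d+1$ non-zero
translates $B(t-j)$ are linearly independent polynomials.

For a module $M$ and $t\in\RR$ we set
$$
\rk_t(M)=\sum_jB(t-j)\,h_M(j)\,,\qquad
\deg_t(M)=\sum_jB'(t-j)\,h_M(j)\,.
$$
Both are additive on exact sequences. They involve only the degrees $j$ with
$t-d-1<j<t$, which we call the \emph{window} of $t$. Since
$\sum_jB(t-j)\dim P_j=t_+^d/d!$, the graded Betti numbers $\beta_{ij}$ of $M$
give
\begin{equation}\label{betti}
\rk_t(M)=\frac1{d!}\sum_{i,j}(-1)^i\beta_{ij}\,(t-j)_+^d\,.
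\end{equation}
Thus $\rk_t(M)$ is the Hilbert--Kunz density function \cite{trivedi} of $M$ over
$P$. For fixed $t$, the function $\deg_t$ is a weight in the sense of King
\cite{king}.

\begin{definition}
The \emph{maximal slope} and the \emph{minimal slope} of $M$ are
\begin{align*}
\mu_{\max}(M)&=\sup\{t:\ \deg_t(Q)>0\text{ for some quotient }Q\text{ of }M\},\\
\mu_{\min}(M)&=\inf\{t:\ \rk_t(L)>0\text{ and }\deg_t(L)\leq0
\text{ for some }L\subseteq M\}.
\end{align*}
So $\mu_{\max}(0)=-\infty$ and $\mu_{\min}(0)=\infty$. We call $M$
\emph{semistable of slope} $\mu$ if $\mu_{\min}(M)=\mu_{\max}(M)=\mu$.
\end{definition}

The subquotients of $M$ have only finitely many Hilbert functions, all bounded
by $h_M$. We use this throughout to choose constants which depend only on $d$
and $h_M$.

\begin{lemma}\label{basic}
Let $M\neq0$ be a module.
\begin{enumerate}
\item The infimum defining $\mu_{\min}(M)$ is attained, and
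$\mu_{\min}(M)\leq\mu_{\max}(M)$. The slopes of all non-zero subquotients of $M$
lie in a finite set of algebraic numbers depending only on $d$ and $h_M$.
\item $M$ is generated in degrees $<\mu_{\max}(M)$.
\item The modules with $\mu_{\max}\leq t$ are closed under quotients and
extensions.
\item $\mu_{\max}(M^\vee)\leq d+1-\mu_{\min}(M)$.
\item If $t$ is transcendental and $\deg_t(M)=0$, then $h_M$ is constant on the
window of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $L\neq0$ has initial degree $i$, then $\deg_t(L)>0$ for $t$ slightly
larger than $i$. Let $\kappa(L)$ be the first zero of $\deg_t(L)$ after $i$.
Then $\mu_{\min}(M)$ is the minimum of $\kappa(L)$ over $0\neq L\subseteq M$,
and $\kappa(M)\leq\mu_{\max}(M)$. The last statement holds because $\deg_t$ is
piecewise a polynomial with rational coefficients.

(ii) A minimal generator of degree $i$ gives the quotient $K(-i)$, whose maximal
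slope is $i+\frac{d+1}2$.

(iii) A quotient of an extension is an extension of quotients.

(iv) The quotients of $M^\vee$ are the modules $L^\vee$ with $L\subseteq M$, and
$\deg_t(L^\vee)=-\deg_{d+1-t}(L)$.

(v) The polynomial which represents $\deg_y(M)$ for $y$ near $t$ must be zero.
Hence $\rk_y(M)$ is constant near $t$. Now use $\sum_jB(y-j)=1$ and the linear
independence of the translates.
\end{proof}

\section{Behavior under power maps}
\label{secpower}

Let $\varphi_r:P\to P$ be the flat $K$-algebra homomorphism $x_i\mapsto x_i^r$.
The pull-back of a module $M$ is
$$
\varphi_r^*M=\bigoplus_{\alpha\in\{0,\ldots,r-1\}^{d+1}}x^\alpha\otimes M\,,
\qquad \deg(x^\alpha\otimes m)=|\alpha|+r\deg m\,.
$$
Its Hilbert function is $h(j)=\sum_{i,l}(-1)^i\beta_{il}\dim P_{j-rl}$. Hence
\eqref{betti} gives
\begin{equation}\label{asymptotic}
\begin{split}
h(j)&=r^d\rk_{j/r}(M)+O(r^{d-1})\,,\\
h(j+1)-h(j)&=r^{d-1}\deg_{j/r}(M)+O(r^{d-2})\,,
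\end{split}
\end{equation}
uniformly in $j$, with constants depending only on $d$ and $h_M$.

The component $M_i$ contributes to degree $j$ of $\varphi_r^*M$ only if
$ri\leq j\leq ri+(d+1)(r-1)$. Put $j_r(t)=\lceil rt\rceil-2$. Then only the
window of $t$ contributes to the degrees $j_r(t)$ and $j_r(t)+1$. If
$t\notin\ZZ$ and $r\gg0$, this is also true for the degree $j_r(t)+2$. If $h_M$
has the constant value $c$ on the window, then $h=cr^d$ in these degrees, since
$|\alpha|$ is equidistributed modulo $r$. If $M$ is generated in degrees $<t$,
then $\varphi_r^*M$ is generated in degrees $\leq j_r(t)+1$.

Suppose that $r$ is invertible in $K$. Let $\Sigma_r$ be the group of
substitutions $x_i\mapsto\zeta_ix_i$ with $\zeta_i^r=1$. It acts semilinearly on
$\varphi_r^*M$, with the eigenspaces $x^\alpha\otimes M$. The next lemma is
modelled on the descent argument by which Frobenius preserves semistability on
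projective space \cite{mehta}.

\begin{lemma}\label{descent}
Let $r\geq2$ be invertible in $K$, let $j\in\ZZ$ and $\lambda>0$. The minimum of
$h_{N'}(j+1)-\lambda h_{N'}(j)$ over all submodules $N'$ of $N=\varphi_r^*M$ is
attained at $\varphi_r^*L$ for some $L\subseteq M$. Hence its maximum over all
quotients of $N$ is attained at the pull-back of a quotient of $M$.
\end{lemma}

\begin{proof}
We have to minimize $\psi(U)=\dim VU-\lambda\dim U$ over the subspaces
$U\subseteq N_j$. Since $\psi(U+U')+\psi(U\cap U')\leq\psi(U)+\psi(U')$, there is
a smallest minimizer $U$. Define a submodule $N'$ by
$$
N'_{j+s}=P_sU\,,\qquad N'_{j-s}=\{n\in N_{j-s}:\ P_sn\subseteq U\}
\qquad(s\geq0)\,.
$$
Since $U$ is unique, $N'$ is stable under $\Sigma_r$. So
$N'=\bigoplus x^\alpha\otimes L_\alpha$ with graded subspaces
$L_\alpha\subseteq M$.

Define $T_i:N\to N$ by $T_i(x^\alpha\otimes m)=x^{\alpha-e_i}\otimes m$ if
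$\alpha_i>0$, and by $0$ otherwise. It commutes with $x_k$ for $k\neq i$. The
commutator $T_ix_i-x_iT_i$ acts on each $x^\alpha\otimes M$ as $1$, $0$ or $-1$,
so it preserves $N'$. Therefore $T_i$ induces a $P$-linear map
$\theta_i:N'\to N/N'$ of degree $-1$. We claim that $\theta_i=0$.

Consider $\theta=x_k\theta_i$, which has degree $0$. Put $U_0=U\cap\ker\theta$
and define $U_1\supseteq U$ by $U_1/U=\theta(U)$. Then
$\dim U_0+\dim U_1=2\dim U$ and
$$
\dim VU_1-\dim VU=\dim\theta(VU)\leq\dim VU-\dim VU_0\,.
$$
Hence $\psi(U_0)+\psi(U_1)\leq2\psi(U)$. So $U_0$ is a minimizer and $U_0=U$.
As $k$ is arbitrary, $V\theta_i(U)=0$. For $n\in N'_{j-s}$ with $s\geq0$ we get
$P_{s+1}\theta_i(n)=0$, and so $\theta_i(n)=0$ by the definition of
$N'_{j-s-1}$. Since $N'$ is generated in degrees $\leq j$, the claim follows.

Thus $N'$ is stable under all $T_i$ and all $x_i$. Therefore the $L_\alpha$ all
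equal one submodule $L$, and $N'=\varphi_r^*L$.
\end{proof}

We call a module $N$ \emph{$\lambda$-contracting at $j$} if
$h_Q(j+1)\leq\lambda h_Q(j)$ for every quotient $Q$ of $N$.

\begin{lemma}\label{persist}
If $N$ is generated in degrees $\leq j+1$ and is $\lambda$-contracting at $j$,
then it is $\lambda$-contracting at every $i\geq j$.
\end{lemma}

\begin{proof}
Let $Q$ be a quotient of $N$. Filter $\fom Q$ by the submodules
$(x_0,\ldots,x_k)Q$. The factors are quotients of $N(-1)$, so
$$
h_Q(j+2)=h_{\fom Q}(j+2)\leq\lambda h_{\fom Q}(j+1)\leq\lambda h_Q(j+1)\,.
$$
The statement follows by induction.
\end{proof}

\begin{proposition}\label{monotone}
Suppose that $M$ is generated in degrees $<t$ and that $\deg_t(Q)\leq0$ for all
quotients $Q$ of $M$. Then $\mu_{\max}(M)\leq t$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$. Let $r\gg0$ be invertible in $K$ and put $j=j_r(t)$. For every
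quotient $Q$, the Hilbert function of $\varphi_r^*Q$ satisfies
$h(j+1)\leq(1+\gamma/r)h(j)$. Indeed, both sides vanish if $\rk_t(Q)=0$, and
otherwise we use \eqref{asymptotic}. By Lemmas \ref{descent} and \ref{persist},
$\varphi_r^*M$ is $(1+\gamma/r)$-contracting at every $i\geq j$. Letting
$r\to\infty$ in \eqref{asymptotic} gives $\deg_y(Q)\leq\gamma\rk_y(Q)$ for all
$y\geq t$. Now let $\gamma\to0$.
\end{proof}

\section{The Harder--Narasimhan filtration}
\label{sechn}

\begin{lemma}\label{destab}
Let $M\neq0$ and $y=\mu_{\min}(M)$. Then there is a submodule $L$ with
$\rk_y(L)>0$ and $\mu_{\max}(L)\leq y$.
\end{lemma}

\begin{proof}
Choose $L$ minimal with $\rk_y(L)>0$ and $\deg_y(L)\leq0$. Then $L$ is generated
in degrees $<y$, and all its proper submodules have $\deg_y\geq0$. So all its
quotients have $\deg_y\leq0$, and Proposition \ref{monotone} applies.
\end{proof}

By Lemma \ref{basic}(iii), a module $M$ has a largest submodule with
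$\mu_{\max}\leq t$. We denote it by $M^{\leq t}$. These submodules increase with
$t$, and the set of those $t$ for which $M^{\leq t}$ is a given non-zero
submodule has a smallest element.

\begin{theorem}\label{hn}
We have $\mu_{\min}(M/M^{\leq t})>t$ for all $t$. Let $M\neq0$, let
$\mu_1<\ldots<\mu_s$ be the numbers at which $M^{\leq t}$ jumps, and put
$M^{(i)}=M^{\leq\mu_i}$ and $M^{(0)}=0$. Then $M^{(i)}/M^{(i-1)}$ is semistable
of slope $\mu_i$. Moreover $\mu_1=\mu_{\min}(M)$ and $\mu_s=\mu_{\max}(M)$.
\end{theorem}

\begin{proof}
If $\mu_{\min}(M/M^{\leq t})\leq t$, then Lemma \ref{destab} gives a non-zero
submodule of $M/M^{\leq t}$ with $\mu_{\max}\leq t$. Its preimage contradicts the
maximality of $M^{\leq t}$.

For $t$ slightly below $\mu_i$, the factor $M^{(i)}/M^{(i-1)}$ is a submodule of
$M/M^{\leq t}$. So its minimal slope is at least $\mu_i$. Its maximal slope is at
most $\mu_i$, hence it is semistable of slope $\mu_i$. The case $i=1$ also gives
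$\mu_{\min}(M)=\mu_1$, and $\mu_s=\mu_{\max}(M)$ holds by definition.
\end{proof}

We call this the \emph{Harder--Narasimhan filtration} of $M$. The next three
statements help to establish semistability.

\begin{lemma}\label{open}
For a module generated in degrees $<\mu$, semistability of slope $\mu$ depends
only on the quotient $M/M_{\geq\mu}$. It is an open condition on the geometric
fibers in a family of such modules over a Noetherian base, provided that the
components of degree $<\mu$ are locally free.
\end{lemma}

\begin{proof}
By Proposition \ref{monotone}, such a module $M\neq0$ is semistable of slope
$\mu$ if and only if all submodules $L$ satisfy two conditions:
$\deg_\mu(M/L)\leq0$, and $\deg_t(L)>0$ whenever $t<\mu$ and $\rk_t(L)>0$. These
conditions exclude finitely many Hilbert functions for the submodules of
$M/M_{\geq\mu}$. The submodules with a given Hilbert function form a closed
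subscheme of a product of Grassmann bundles, so their image in the base is
closed.
\end{proof}

\begin{lemma}\label{monomial}
If $I$ is an $\fom$-primary monomial ideal, then the Harder--Narasimhan
filtration of $P/I$ is given by monomial ideals. These ideals and the slopes do
not depend on $K$.
\end{lemma}

\begin{proof}
The submodules $M^{\leq t}$ are stable under the diagonal torus, hence monomial.
By passing to initial ideals we see that every submodule of a monomial submodule
has the Hilbert function of a monomial submodule of it.
\end{proof}

\begin{proposition}\label{scale}
If $M$ is semistable of slope $\mu$ and $b$ is invertible in $K$, then
$\varphi_b^*M$ is semistable of slope $b\mu$.
\end{proposition}

\begin{proof}
Let $t\notin\ZZ$, let $r\gg0$ be invertible in $K$, and put $j=j_{br}(t)$.

Suppose $t>\mu$ and let $\gamma>0$. As in the proof of Proposition
\ref{monotone}, the module $\varphi_{br}^*M=\varphi_r^*\varphi_b^*M$ is
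$(1+\gamma/r)$-contracting at $j$. Letting $r\to\infty$ and $\gamma\to0$ gives
$\deg_{bt}(Q')\leq0$ for all quotients $Q'$ of $\varphi_b^*M$. By continuity,
$\mu_{\max}(\varphi_b^*M)\leq b\mu$.

Suppose $t<\mu$. There is $\gamma>0$ with $\deg_t(L)\geq2b\gamma\rk_t(L)$ for
all $L\subseteq M$. Then $h(j+1)\geq(1+\gamma/r)h(j)$ holds for all
$\varphi_{br}^*L$, and by Lemma \ref{descent} for all submodules of
$\varphi_{br}^*M$. Hence $\deg_{bt}(L')\geq\gamma\rk_{bt}(L')$ for all
$L'\subseteq\varphi_b^*M$. If $y=\mu_{\min}(\varphi_b^*M)$ were smaller than
$b\mu$, the submodule from Lemma \ref{destab} would violate this for $bt$
slightly larger than $y$.
\end{proof}

\section{Criteria for a general form to be surjective}
\label{secgeneral}

Let $\Theta=\sum_{|\nu|=\delta}\tau_\nu x^\nu$ be the form of degree $\delta$
with indeterminate coefficients. The Dedekind--Mertens lemma would give the
exponent $\delta(s+1)$ in the following statement. We need the coefficient of
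$s$ to be independent of $\delta$.

\begin{lemma}\label{content}
Let $N$ be a module, and let $n\in K[\tau]\otimes_KN$ be homogeneous of degree
$s$ in $\tau$. If $\Theta n=0$, then $\fom^{\delta+ds}$ annihilates all
coefficients of $n$.
\end{lemma}

\begin{proof}
Write $\Gamma^s(E)=(S^s(E^\vee))^\vee$ for the divided powers. The element $n$
defines a $P$-linear map $\Gamma^s(P_\delta)\otimes P\to N$, whose image is
generated by the coefficients of $n$. The equation $\Theta n=0$ says that this
map vanishes on the images of the contractions
\begin{equation}\label{contraction}
\Gamma^{s+1}(P_\delta)\otimes P_a\longrightarrow
\Gamma^s(P_\delta)\otimes P_{a+\delta}\,.
\end{equation}
So it suffices to show that \eqref{contraction} is surjective for $a\geq ds$.

On $\PP^d$ let $\shE$ be the kernel of $P_\delta\otimes\O\to\O(\delta)$.
Dualizing the presentation of $S^{s+1}(\shE^\vee)$ gives the exact sequence
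$$
0\longrightarrow\Gamma^{s+1}(\shE)\longrightarrow
\Gamma^{s+1}(P_\delta)\otimes\O\longrightarrow
\Gamma^s(P_\delta)\otimes\O(\delta)\longrightarrow0\,.
$$
Hence we need $H^1(\PP^d,\Gamma^{s+1}(\shE)(a))=0$.

The ideal $\fom^\delta$ has a linear resolution. So $\shE$ has a finite
resolution $\shL_\bullet$ in which $\shL_i$ is a sum of copies of $\O(-i-1)$.
Let $\shK_\bullet$ be the corresponding simplicial sheaf under the Dold--Kan
correspondence \cite{doldpuppe}. Each $\shK_i$ is a sum of copies of
$\shL_0,\ldots,\shL_i$. Locally $\shK_\bullet\to\shE$ is a simplicial homotopy
equivalence, and every functor preserves such equivalences. Therefore the
complex associated with $\Gamma^{s+1}(\shK_\bullet)$ is a left resolution of
$\Gamma^{s+1}(\shE)$.

It now suffices that $H^{i+1}(\PP^d,\Gamma^{s+1}(\shK_i)(a))=0$ for
$0\leq i\leq d-1$. The sheaf $\Gamma^{s+1}(\shK_i)$ is a sum of line bundles
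$\O(-w)$ with $w\leq(s+1)(i+1)$. So the vanishing is automatic for $i<d-1$. For
$i=d-1$ it holds because $a-w\geq ds-d(s+1)=-d$.
\end{proof}

The next proof differentiates a kernel element with respect to the general form.
This idea is familiar from the Grauert--M\"ulich theorem and from Wong sequences
for spaces of matrices \cite{wong}.

\begin{proposition}\label{surjective}
Let $N$ be generated in degrees $\leq j+1$ and $\lambda$-contracting at $j$,
where $0<\lambda<1$. Let $\delta,k\geq1$ be integers with
$\lambda^{\delta k}h_N(j)<1$. Then a general $G\in P_\delta$ satisfies
$(N/GN)_i=0$ for all $i\geq j+\delta+dk$.
\end{proposition}

\begin{proof}
Put $J=j+\delta+dk$ and $E=N^\vee$. By Lemma \ref{persist} and duality, every
submodule $L\subseteq E$ satisfies
\begin{equation}\label{expand}
h_L(-j-\delta)\leq\lambda^\delta h_L(-j)\quad\text{and}\quad
h_L(-J)\leq h_L(-j)\,.
\end{equation}
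Let $G$ lie in the open set where the rank of $G:E_{-J}\to E_{-J+\delta}$ is
largest. It suffices to show that this map is injective. Suppose that $Gn_0=0$
with $0\neq n_0\in E_{-J}$.

Consider $G+\Theta:E_{-J}[[\tau]]\to E_{-J+\delta}[[\tau]]$. Its rank over the
quotient field of $K[[\tau]]$ equals its rank at $\tau=0$. So its kernel is a
direct summand which specializes onto the kernel of $G$. Hence $n_0$ lifts to an
element $\sum_sn_s$ of the kernel, with $n_s$ homogeneous of degree $s$ in
$\tau$. This means
$$
\Theta n_s=-Gn_{s+1}\qquad(s\geq0)\,.
$$
Let $L^s\subseteq E$ be generated by the coefficients of $n_s$, which have
degree $-J$. We apply Lemma \ref{content} to the image of $n_s$ in
$K[\tau]\otimes E/GL^{s+1}$. For $s\leq k$ this gives
$(L^s)_{-j}\subseteq G\cdot(L^{s+1})_{-j-\delta}$. By \eqref{expand} we get
$h_{L^s}(-j)\leq\lambda^\delta h_{L^{s+1}}(-j)$. Therefore
$$
1\leq h_{L^0}(-j)\leq\lambda^{\delta k}h_{L^k}(-j)
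\leq\lambda^{\delta k}h_N(j)<1\,,
$$
a contradiction.
\end{proof}

We also need a case with $\lambda=1$.

\begin{lemma}\label{constant}
Let $N$ be generated in degrees $\leq j+1$ and $1$-contracting at $j$. Suppose
that $h_N(j)=h_N(j+1)=h_N(j+2)$. Then for every $\delta\geq1$ a general
$G\in P_\delta$ satisfies $(N/GN)_i=0$ for all $i\geq j+\delta$.
\end{lemma}

\begin{proof}
We show by induction on $h_N(j)$ that a general linear form $\ell$ gives a
bijection $N_j\to N_{j+1}$. Then $G=\ell^\delta$ has the required property, and
this property is open.

Let $h_N(j)>0$. By Lemma \ref{persist}, every submodule $L$ satisfies
$h_L(j)\leq h_L(j+1)\leq h_L(j+2)$. Choose a minimal non-zero subspace
$U\subseteq N_j$ with $\dim VU=\dim U$; the space $N_j$ has this property. Put
$L=PU$, choose $k$ with $x_kU\neq0$, and let $L'$ be the kernel of $x_k$ on $L$.
The two inequalities
$$
h_{L'}(j)\leq h_{L'}(j+1)\,,\qquad h_{x_kL}(j+1)\leq h_{x_kL}(j+2)
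$$
add up to $\dim U\leq\dim VU$, so both are equalities. Hence
$\dim VL'_j=\dim L'_j$, and $L'_j=0$ by minimality. Thus $x_kU=VU$ and
$L_{j+2}=x_kL_{j+1}$. So $h_L$ is constant on $\{j,j+1,j+2\}$, and a general
linear form is bijective from $L_j$ to $L_{j+1}$. The induction hypothesis
applies to $N/L$.
\end{proof}

\section{Frobenius thresholds of general hypersurfaces}
\label{secthreshold}

From now on $K$ has characteristic $p>0$. We write $q=p^e$, and $\Phi^e$ for the
pull-back under the $e$-th power of the Frobenius of $P$. This functor is exact
and commutes with $\varphi_r^*$. We have $\Phi^e(P/I)=P/I^{[q]}$, and $\Phi^eM$
has the Hilbert function of $\varphi_q^*M$. From
$M^\vee\cong\operatorname{Ext}^{d+1}_P(M,P(-d-1))$ and flatness we get
\begin{equation}\label{dual}
\Phi^e(M^\vee)\cong(\Phi^eM)^\vee\bigl(-(d+1)(q-1)\bigr)\,.
\end{equation}
Let $\tp(N)$ be the largest degree in which $N$ is non-zero. Then
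\begin{equation}\label{top}
\tp(\varphi_r^*N)+d+1=r\,(\tp(N)+d+1)\,.
\end{equation}

Let $M\neq0$ and let $F$ be a form of positive degree. For every module $N$, the
module $\Phi(N/FN)=\Phi N/F^p\Phi N$ surjects onto $\Phi N/F\Phi N$. By
\eqref{top} the numbers
$$
\frac{\tp(\Phi^eM/F\Phi^eM)+d+1}{q}
$$
are therefore non-increasing in $e$. We denote their limit by $c(M,F)$. For
$M=P/I$ this is the $F$-threshold of the maximal ideal of $P/(F)$ with respect to
$I$.

\begin{lemma}\label{rules}
Let $M\neq0$.
\begin{enumerate}
\item The set of $F\in P_\delta$ with $c(M,F)<t$ is Zariski open.
\item $c(M,FF')\leq\max(c(M,F),c(M,F'))$.
\item Let $r$ be prime to $p$, let $N=\varphi_r^*M$ and $0\neq G\in P_\delta$.
Then there is a form $F\neq0$ of degree $\delta r^d$ with
$r\,c(M,F)\leq\tp(N/GN)+d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set is the union over $e$ of the open sets on which $F$ is surjective
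onto all components of $\Phi^eM$ of degree $\geq tq-d-1$.

(ii) Use the exact sequences $(E/F'E)(-\deg F)\to E/FF'E\to E/FE\to0$ for
$E=\Phi^eM$.

(iii) The product $\prod_{\sigma\in\Sigma_r}\sigma G$ is invariant, so it equals
$\varphi_r(F)$ for a form $F$ of degree $\delta r^d$. The group $\Sigma_r$ acts
on $\Phi^eN=\varphi_r^*\Phi^eM$, hence $c(N,\sigma G)=c(N,G)$. By \eqref{top}
and (ii),
$$
r\,c(M,F)=c(N,\varphi_r(F))\leq c(N,G)\leq\tp(N/GN)+d+1\,.
$$
\end{proof}

\begin{theorem}\label{threshold}
Let $M\neq0$ be a module. Every form $F$ of positive degree satisfies
$c(M,F)\geq\mu_{\max}(M)$. For every $\epsilon>0$ there is $\delta_0$, depending
only on $d$, $h_M$ and $\epsilon$, such that a general form $F$ of any degree
$\geq\delta_0$ satisfies
$$
c(M,F)<\mu_{\max}(M)+\epsilon\,.
$$
\end{theorem}

\begin{proof}
Suppose that $\deg_t(Q)>0$ for a quotient $Q$ of $M$. By \eqref{asymptotic} we
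have $h_{\Phi^eQ}(j)>h_{\Phi^eQ}(j-\deg F)$ for $j=\lfloor tq\rfloor$ and
$e\gg0$. Hence $c(M,F)\geq t$, which proves the first statement.

For the second, choose a transcendental number $t$ with
$\mu_{\max}(M)<t<\mu_{\max}(M)+\epsilon/2$. Let $L\subseteq M$ be minimal with
$\deg_t(M/L)=0$, and put $Q=M/L$. For a proper submodule $L'\subset L$ we have
$\deg_t(L/L')=\deg_t(M/L')<0$. So $L$ is generated in degrees $<t$, and there is
$\gamma>0$ such that $\deg_t\leq-2\gamma\rk_t$ on all quotients of $L$.

Let $r\gg0$ be prime to $p$ and put $j=j_r(t)$. By \eqref{asymptotic} and Lemma
\ref{descent}, the module $\varphi_r^*L$ is $(1-\gamma/r)$-contracting at $j$.

The module $Q$ is also generated in degrees $<t$. By Lemma \ref{basic}(v), each
of its quotients either has $\deg_t<0$ or has constant Hilbert function on the
window of $t$. The latter holds for $Q$ itself. So $\varphi_r^*Q$ satisfies the
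hypotheses of Lemma \ref{constant}, again by Lemma \ref{descent}.

Now take $r=\delta^2$ with $\delta\gg0$ prime to $p$, and put
$k=\lceil\epsilon r/(4d)\rceil$. Then
$$
(1-\gamma/r)^{\delta k}\,h_{\varphi_r^*L}(j)
\leq e^{-\gamma\epsilon\delta/(4d)}\cdot O(\delta^{2d})<1\,.
$$
We apply Proposition \ref{surjective} to $\varphi_r^*L$ and Lemma
\ref{constant} to $\varphi_r^*Q$. For $N=\varphi_r^*M$ and general
$G\in P_\delta$ they give $\tp(N/GN)<j+\delta+dk$. By Lemma \ref{rules}(iii)
there is a form $F\neq0$ of degree $\delta^{2d+1}$ with
$$
c(M,F)\leq t+\epsilon/4+O(1/\delta)<\mu_{\max}(M)+\epsilon\,.
$$

All lower bounds imposed on $\delta$ can be chosen to depend only on $d$, $h_M$
and $\epsilon$. Fix powers of $2$, $3$ and $5$ which exceed them. At least two of
these are prime to $p$, so we obtain two forms of coprime degrees which satisfy
the inequality. We conclude as in \cite[Corollary 1 and Remark 3]{buchweitz}.
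Products of powers of the two forms occur in every sufficiently large degree,
and Lemma \ref{rules}(ii) and (i) give the statement.
\end{proof}

\section{Applications to tight closure: inclusion bounds}
\label{secinclusion}

Let $J$ be an ideal in a domain $R$ of characteristic $p$. Recall that
$f\in J^*$ if there is $z\neq0$ with $zf^q\in J^{[q]}$ for all $q\gg0$, and that
$f\in J^{\Fr}$ if this holds with $z=1$.

\begin{situation}\label{situation}
Let $I\subset P$ be a homogeneous $\fom$-primary ideal and $M=P/I$. Write the
Harder--Narasimhan filtration of $M$ as $M^{(i)}=I_i/I$, with ideals
$$
I=I_0\subset I_1\subset\ldots\subset I_s=P
$$
and slopes $\mu_1<\ldots<\mu_s$. Let $R=P/(F)$, a ring of dimension $d$.

We say that a statement holds \emph{for general $F$ of large degree} if there is
$\delta_0$, depending only on $d$ and $h_M$, such that for every
$\delta\geq\delta_0$ it holds on a non-empty Zariski open subset of $P_\delta$.
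We may always assume that $F\in I$ and that $F$ defines a smooth hypersurface.
Then $R$ is a normal domain and $R/IR=M$. The ideals $(IR)^{\Fr}$ and $(IR)^*$
are stable under the action of $K^\times$, hence homogeneous.
\end{situation}

\begin{theorem}\label{inclusion}
In Situation {\rm\ref{situation}}, for general $F$ of large degree we have
$(I_i)_m\subseteq(IR)^{\Fr}$ for all $1\leq i\leq s$ and all $m>\mu_i$. In
particular $R_m\subseteq(IR)^{\Fr}\subseteq(IR)^*$ for $m>\mu_{\max}(P/I)$.
\end{theorem}

\begin{proof}
Put $L=I_i/I$, so that $\mu_{\max}(L)\leq\mu_i$. By Theorem \ref{threshold} we
have $c(L,F)<\lfloor\mu_i\rfloor+1\leq m$. Hence $\Phi^eL/F\Phi^eL$ vanishes in
degree $qm$ for $e\gg0$. For $f\in(I_i)_m$, the class of $f^q$ in
$R/I^{[q]}R=\Phi^eM/F\Phi^eM$ is the image of $1\otimes f\in(\Phi^eL)_{qm}$.
So this class is zero.
\end{proof}

\section{Applications to tight closure: exclusion bounds}
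\label{secexclusion}

For exclusion we apply Theorem \ref{threshold} to the dual of a truncation of
$M$. One truncation serves for all elements of a given degree.

\begin{theorem}\label{exclusion}
In Situation {\rm\ref{situation}}, for general $F$ of large degree we have
$(IR)^*\cap R_m\subseteq I_iR$ for all $0\leq i<s$ and all $m<\mu_{i+1}$. In
particular $(IR)^*$ and $IR$ agree in all degrees $m<\mu_{\min}(P/I)$.
\end{theorem}

\begin{proof}
Only the finitely many $m$ with $M_m\neq0$ matter, so we may fix $i$ and $m$.
Put $M'=P/I_i$ and $M''=M'/M'_{\geq m}$. By Theorem \ref{hn} we have
$\mu_{\min}(M')\geq\mu_{i+1}>m$. For $t\leq m$, a submodule of $M''$ has the same
$\rk_t$ and $\deg_t$ as its preimage in $M'$. By Lemma \ref{basic}(i) it follows
that $\mu_{\min}(M'')>m$.

We claim that there is $\eta>0$ such that for $e\gg0$ multiplication by $F$ is
injective on $\Phi^eM''$ in all degrees $\leq q(m+\eta)-d-1$. We may assume
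$M''\neq0$. Lemma \ref{basic}(iv) gives $\mu_{\max}((M'')^\vee)<d+1-m$. By Theorem
\ref{threshold} we get $c((M'')^\vee,F)<d+1-m-\eta$ for some $\eta>0$. The claim
now follows from \eqref{dual}.

Let $f\in P_m$ with $f\notin I_i$, and let $z\in P$ be a form not divisible by
$F$. Apply $\Phi^e$ to the sequence $0\to M'_{\geq m}\to M'\to M''\to0$. By the
claim and the snake lemma, the map
$$
\Phi^e(M'_{\geq m})/F\Phi^e(M'_{\geq m})\longrightarrow
\Phi^eM'/F\Phi^eM'=R/I_i^{[q]}R
$$
is injective in degree $qm+\deg z$ for $e\gg0$. It sends $z\otimes f$ to $zf^q$.

Choose a homomorphism $M'_{\geq m}\to K(-m)$ with $f\mapsto1$. The induced map
sends $z\otimes f$ to the class of $z$ in $R/\fom^{[q]}R$, which is non-zero for
$q>\deg z$. Hence $zf^q\notin I_i^{[q]}R$ for all $q\gg0$. Since it is enough to
test homogeneous multipliers, $f\notin(I_iR)^*$, and so $f\notin(IR)^*$.
\end{proof}

\section{Applications to tight closure: vanishing theorems}
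\label{secvanishing}

Theorems \ref{inclusion} and \ref{exclusion} together give the main result.

\begin{theorem}\label{main}
Let $K$ be algebraically closed of characteristic $p>0$, let $d\geq2$, and let
$I\subset P=K[x_0,\ldots,x_d]$ be a homogeneous $\fom$-primary ideal. Let the
ideals $I_i$ and the slopes $\mu_i$ be as in Situation {\rm\ref{situation}}.
There is $\delta_0$, depending only on $d$ and the Hilbert function of $P/I$,
such that for a general form $F$ of any degree $\geq\delta_0$ we have in
$R=P/(F)$
$$
IR+\sum_{i=1}^s(I_i)_{>\mu_i}R\ \subseteq\ (IR)^{\Fr}\ \subseteq\ (IR)^*
\ \subseteq\ IR+\sum_{i=1}^s(I_i)_{\geq\mu_i}R\,.
$$
The four ideals agree in every degree $m\notin\{\mu_1,\ldots,\mu_s\}$. \qed
\end{theorem}

In these degrees the tight closure is therefore given by an ideal of $P$ which
does not depend on $F$. If $I$ is monomial, then this ideal is monomial and does
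not depend on $p$ either, by Lemma \ref{monomial}. The case $s=1$ is the
vanishing theorem.

\begin{corollary}\label{vanishing}
Suppose that $P/I$ is semistable of slope $\mu$. Then for general $F$ of large
degree
$$
IR+R_{>\mu}\subseteq(IR)^*\subseteq IR+R_{\geq\mu}\,.
$$
If $\mu\notin\ZZ$, then $(IR)^*=(IR)^{\Fr}=IR+R_{\geq\lceil\mu\rceil}$. \qed
\end{corollary}

In \cite[Theorem 8.4]{slopes} one has to restrict to the primes of strongly
semistable reduction. There is no such condition here.

\begin{corollary}
Let $D$ be a finitely generated $\ZZ$-domain of characteristic zero, and let
$I\subset D[x_0,\ldots,x_d]$ be a homogeneous ideal. Suppose that in the
geometric generic fiber $P/I$ has finite length and is semistable of slope
$\mu$. Then Corollary {\rm\ref{vanishing}} holds, with one and the same
$\delta_0$, in the geometric fibers over all closed points of a non-empty open
subset of $\operatorname{Spec}D$.
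\end{corollary}

\begin{proof}
After shrinking $\operatorname{Spec}D$, the quotient by $I$ is finite and free
over $D$. Now apply Lemma \ref{open}.
\end{proof}

\begin{remark}
Theorem \ref{main} applies degree by degree to homogeneous ideals which are not
primary. Indeed, let $f$ have degree $m$. Then $\deg(zf^q)<q(m+1)$ for
$q>\deg z$. So $f\in(IR)^*$ if and only if $f\in((I+\fom^{m+1})R)^*$.
\end{remark}

\section{Examples: general forms}
\label{secexamples}

Suppose that $I$ is minimally generated by forms of degrees $d_i$, that $P/I$ is
semistable of slope $\mu$, and that there is no syzygy of degree $<\mu$. Then
$\deg_\mu(P/I)=0$, and by \eqref{betti} this reads
$$
\mu^{d-1}=\sum_i(\mu-d_i)_+^{d-1}\,.
$$
We show that this case occurs for general forms.

\begin{lemma}\label{deform}
Let $W$ be a set of $n$ monomials of degree $a$ which contains
$x_0^a,\ldots,x_d^a$. Suppose that $M=P/((W)+\fom^{a+1})$ is semistable of slope
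$\mu\leq a+1$. Let $b\geq1$, and let $I$ be generated either by $\varphi_b(W)$
or by $n$ general forms of degree $ab$. Then $P/I$ is semistable of slope
$b\mu$.
\end{lemma}

\begin{proof}
The module $\varphi_b^*M$ is semistable of slope $b\mu$. This follows from
Proposition \ref{scale} in characteristic zero, and then from Lemma
\ref{monomial} in every characteristic. It agrees with $P/(\varphi_b(W))$ in
degrees $<b(a+1)$. By flatness the monomials $\varphi_b(W)$ have no syzygy in
these degrees, and the same holds for all $n$-tuples of forms in a neighborhood.
Both statements now follow from Lemma \ref{open}.
\end{proof}

Write $h_j=\dim P_j$. The next proof uses Sperner's double counting and the
method of canonical paths \cite{jerrum}.

\begin{proposition}\label{construct}
Let $a$ be sufficiently large in terms of $d$, and let $h_{a-1}<n\leq h_a$. Then
there is a set $W$ as in Lemma {\rm\ref{deform}} with
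$\mu=a/(1-n^{-1/(d-1)})$.
\end{proposition}

\begin{proof}
All constants $C_i$ depend only on $d$. Write $\mu=a+\eta$. Since $n$ is of order
$a^d$, the number $\eta=a/(n^{1/(d-1)}-1)$ tends to $0$ as $a\to\infty$. Put
$u=h_a-n$, so $u=O(a^{d-1})$.

Let $\Delta$ be the set of exponent vectors of degree $a-1$. Call
$\beta\in\Delta$ central if $\beta_i\geq a/(2d+2)$ for all $i$. The number of
central vectors is of order $a^d$, and $\sum_ii\beta_i$ takes at most $da$
values. So there is a set $Z$ of $u$ central vectors on which $\sum_ii\beta_i$
takes at most $C_1$ values. Let $W$ consist of all monomials of degree $a$ except
the $x_0x^\beta$ with $\beta\in Z$. For $0<t\leq a+1$ the module
$M=P/((W)+\fom^{a+1})$ satisfies
$$
(d-1)!\,\deg_t(M)=t^{d-1}-n(t-a)_+^{d-1}\,.
$$
This is positive for $t<\mu$ and zero for $t=\mu$.

\smallskip
\emph{Claim.} Every submodule $L\subseteq M$ has $\deg_\mu(L)\geq0$. If equality
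holds, then $h_L$ is proportional to $h_M$ on the window of $\mu$.

\smallskip
We may assume that $L$ is monomial. For $0\leq j<a$ let $T_j$ be the set of
exponents in $L_j$, and put $\theta_j=|T_j|/h_j$. Call $(\gamma,i)$ a
\emph{boundary pair} in degree $j$ if $\gamma\in T_j$, $\gamma_i>0$ and
$\gamma-e_i\notin T_{j-1}$. For $j\geq1$ the sum of $\gamma_i$ over these pairs
is
$$
j|T_j|-(j+d)|T_{j-1}|=jh_j(\theta_j-\theta_{j-1})\,.
$$
In particular $\theta_j$ is non-decreasing. Put
$E=h_{a-1}(\theta_{a-1}-\theta_{a-2})$. In degree $a-1$ there are then at most
$(2d+2)E$ boundary pairs with $\gamma_i\geq a/(2d+2)$.

Join each $\alpha\in\Delta$ to each $\beta\in Z$ by the following path. From a
point $\gamma\neq\beta$ move to $\gamma-e_i+e_k$, where $i$ is the first index
with $\gamma_i>\beta_i$ and $k$ is the first index with $\gamma_k<\beta_k$. At
this step, each $\gamma_l$ with $l\neq i,k$ equals $\alpha_l$ or $\beta_l$.

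Fix $\gamma$, $i$, $k$ and the set $A$ of those $l\neq i,k$ with
$\gamma_l=\beta_l$. Then there are at most $a^{|A|+1}$ choices for $\alpha$.
There are at most $C_1a^{d-1-|A|}$ choices for $\beta$, because $\beta_i$ and
$\beta_k$ are determined by the other coordinates and by $\sum_ll\beta_l$. So at
most $C_2h_{a-1}$ paths use a given pair $(\gamma,i)$.

A path which starts in $T_{a-1}$ and ends outside it uses a boundary pair with
$\gamma_i>\beta_i\geq a/(2d+2)$. With $\chi$ the indicator function of $T_{a-1}$
we obtain
\begin{equation}\label{paths}
u\theta_{a-1}-h_L(a)\leq u\theta_{a-1}-|T_{a-1}\cap Z|
=\frac1{h_{a-1}}\sum_{\alpha,\beta}\bigl(\chi(\alpha)-\chi(\beta)\bigr)
\leq C_3E\,.
\end{equation}

The window of $\mu$ is $\{a-d,\ldots,a\}$. For $a-d\leq j<a$ put
$w_j=h_jB'(\mu-j)$ and $S_j=w_{a-d}+\ldots+w_j$. The $w_j$ are first negative and
then positive, and $S_{a-1}=-uB'(\eta)\leq0$ because $\deg_\mu(M)=0$. Hence
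$S_j<0$ for $j\leq a-2$, and $|S_{a-2}|\geq h_{a-1}B'(1+\eta)$. Summation by
parts gives
$$
\deg_\mu(L)=B'(\eta)\bigl(h_L(a)-u\theta_{a-1}\bigr)
+\sum_{j=a-d}^{a-2}|S_j|\,(\theta_{j+1}-\theta_j)\,.
$$
The first term is at least $-C_3B'(\eta)E$ by \eqref{paths}. The summand for
$j=a-2$ is at least $B'(1+\eta)E$. Since $B'(0)=0<B'(1)$, we have
$C_3B'(\eta)<B'(1+\eta)$ for $a\gg0$. So $\deg_\mu(L)\geq0$. Equality forces
$\theta_{a-d}=\ldots=\theta_{a-1}$, and then $h_L(a)=u\theta_{a-1}$. This proves
the claim.

\smallskip
The claim and Proposition \ref{monotone} give $\mu_{\max}(M)\leq\mu$. Suppose
that $\mu_{\min}(M)<\mu$. By Lemma \ref{destab} there is $0\neq L\subseteq M$
with $\mu_{\max}(L)<\mu$. By the claim, $h_L=\theta h_M$ on the window of $\mu$.
Here $\theta>0$, since $M$ has no socle below degree $a-1$. Then
$\deg_t(L)=\theta\deg_t(M)>0$ for $t$ slightly below $\mu$, a contradiction.
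\end{proof}

\begin{theorem}\label{generalforms}
For every $d\geq2$ there is $n_0$ with the following property. Let $n\geq n_0$,
let $a$ be the least integer with $n\leq\binom{a+d}{d}$, and let $N$ be a
positive multiple of $a$. Let $I\subset P$ be generated by $n$ general forms of
degree $N$. Then $P/I$ is semistable of slope
$$
\mu=\frac{N}{1-n^{-1/(d-1)}}\,.
$$
If $\mu\notin\ZZ$, in particular if $n$ is not a $(d-1)$-th power, then
$(IR)^*=IR+R_{\geq\lceil\mu\rceil}$ for general $F$ of large degree.
\end{theorem}

\begin{proof}
Combine Proposition \ref{construct}, Lemma \ref{deform} and Corollary
\ref{vanishing}.
\end{proof}

\begin{remark}
For $d=2$ we get $\mu=nN/(n-1)$, as in \cite{slopes}. For $d=3$ we get
$\mu=N(n+\sqrt n)/(n-1)$. Brenner and Fischbacher-Weitz \cite{generic} found this
number as the leading term of a generic inclusion bound in dimension three. They
also observed that the bound $(d-1)nN/(n-1)$ is not optimal in higher dimension.
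Theorem \ref{generalforms} gives the exact bound on general hypersurfaces,
together with the exclusion below it.
\end{remark}

\begin{example}\label{ten}
Let $d=3$ and $M=P/\fom^2$. Then $2\deg_t(M)=t^2-10(t-2)_+^2$ for $0\leq t\leq3$.
The first positive zero is $\mu=(20+2\sqrt{10})/9=2.9249\ldots$. The non-zero
proper submodules are sums of copies of $K(-1)$, so they have $\deg_t>0$ for
$1<t<3$. By Proposition \ref{monotone}, $M$ is semistable of slope $\mu$.

Let $I=(x_0^b,x_1^b,x_2^b,x_3^b)^2$, or let $I$ be generated by ten general forms
of degree $2b$. By Lemma \ref{deform} and Corollary \ref{vanishing}, on a general
surface of large degree we have, in every positive characteristic,
$$
(IR)^*=IR+R_{\geq\lceil b\mu\rceil}\,.
$$

Smoothness of the surface is not enough. Take the monomial ideal with $b\geq27$,
so that $f=x_2^{2b-1}x_3^{b-1}$ has degree $3b-2>b\mu$. In every degree there
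are smooth surfaces which contain the line $x_0=x_1=0$. For these, $R$ surjects
onto the regular ring $K[x_2,x_3]$, in which $f\notin(x_2^b,x_3^b)^2$. By the
persistence of tight closure, $f\notin(IR)^*$.
\end{example}

\end{document}
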